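\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\ASL}{\mathrm{ASL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\syl}{\mathrm{Syl}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\Aff}{\mathbb A^1}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}

\title{A $p$-Local Characterization of $\PSL_3(p)$ and $\PGL_3(p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every prime $p\ge5$ we recognize $\PSL_3(p)$ and $\PGL_3(p)$ from
two of their $p$-local subgroups, without using the classification of
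finite simple groups. A characterization of the incidence graph of the
Desarguesian plane of order $p$ follows.
\end{abstract}
\maketitle

Let $p$ be an odd prime and let $L$ be $\PSL_3(p)$ or $\PGL_3(p)$. Take
an incident point and line of the projective plane over $\FF_p$ and let
$A$ and $B$ be their stabilizers in $L$. These subgroups generate $L$,
and both are isomorphic to the same group between $\ASL_2(p)$ and
$\AGL_2(p)$. Their intersection is the normalizer in $L$ of the centre
of a Sylow $p$-subgroup. For $p=3$ the Mathieu group $\mathrm M_{12}$
also has such a pair of subgroups, and Astill and Parker \cite{AP}
proved that there is no third example. We settle the problem for all
larger primes.

\begin{thmA}
Let $p\ge5$ be a prime and $\ASL_2(p)\le H\le\AGL_2(p)$. Suppose that
the finite group $G$ is generated by distinct subgroups
$A\cong B\cong H$, and that $N_G(Z(S))\le A$ for some
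$S\in\syl_p(A\cap B)$. Then $G\cong\PSL_3(p)$ or $G\cong\PGL_3(p)$, and
$A$ and $B$ are the stabilizers of an incident point and line.
\end{thmA}

Together with \cite{AP}, this shows that for $H=\AGL_2(p)$ and any odd
prime $p$ the only groups to occur are $\PGL_3(p)$ and
$\mathrm M_{12}$. As in \cite{AP}, the interest of the result lies in
its independence of the classification of finite simple groups. We
assume nothing about the composition factors of subgroups of $G$, and
we use no computer calculations.

The corresponding problem over $\FF_{p^a}$ with $a\ge2$ was solved by
Parker and Rowley \cite{PR}; see the introduction of \cite{AP}. Over the
prime field the centralizer of an involution of $A$ has Sylow
$p$-subgroups of order $p$, and local arguments say little about it.
Astill and Parker control this centralizer by the theorem of Feit and
Thompson on self-centralizing subgroups of order three, and point out
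that their method is therefore unavailable for $p>3$. The groups
$\PSL_3(p)$ are also excluded from the main theorems of \cite{PS1,PS2}.

We avoid involution centralizers and work with $G$-covers of the affine
line in characteristic $p$. When such a cover degenerates, it breaks into
a part governed by $p$-local subgroups and some new covers of the line,
its tails. If the tails are harmless, the pieces can be reassembled into
an $L$-cover, which can be studied by linear algebra. In this way we show
that a $G$-cover with sufficiently little ramification has a $p$-group as
its inertia group (Theorem~\ref{gap}). We then deform a cover with group
$\SL_2(p)$ and find that this group fixes two vertices of the coset graph
at distance three. This identifies the graph.

The study of tails and the device of exchanging them come from Raynaud
\cite{Raynaud}, Harbater \cite{Harbater} and Wewers \cite{Wewers}.
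Pries \cite{Pries} deformed and degenerated covers in equal
characteristic in order to lower their conductors. For the analytic
ramification theory we rely on \cite{CTT,Temkin}.

The graph theoretic theorem of \cite{AP} extends in the same way.

\begin{thmB}
Let $p$ and $H$ be as in Theorem~A. Let $\Gamma$ be a finite connected
graph and let $G\le\Aut(\Gamma)$ have one orbit on edges and two on
vertices, with all vertex stabilizers isomorphic to $H$. Assume that, for
some vertex $\alpha$, the fixed subgraph of every non-trivial element of
$O_p(G_\alpha)$ is a tree with an edge. Then $\Gamma$ is the incidence
graph of the projective plane over $\FF_p$, and $G\cong\PSL_3(p)$ or
$G\cong\PGL_3(p)$.
\end{thmB}

Our notation follows \cite{Aschbacher} for groups and \cite{Serre} for
local fields. Throughout, $p\ge5$, $q=p^2$ and $\sigma_0=(p+1)/(p-1)$.

\section{Preliminaries}

In this section $G$ is any finite group. Let $\kappa$ be an algebraically
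closed field of characteristic $p$. A \emph{$G$-cover} is an \'etale
$G$-torsor, possibly disconnected, and its \emph{monodromy group} is the
stabilizer of a component. A \emph{datum} is a continuous homomorphism
from the absolute Galois group of $\kappa((1/x))$ to $G$, taken up to
conjugacy. Thus each $G$-cover of $\Aff_\kappa$ has a datum at infinity.

The image $D$ of a datum is its \emph{inertia group}. It has a normal
Sylow $p$-subgroup $P$ with $D/P$ cyclic. The \emph{slope} $\sigma$ is the
largest break in the upper numbering, and the \emph{top group} is the last
non-trivial higher ramification group. The \emph{weight} is
$(p-1)(\sigma-1)$. The \emph{mean slope} $\bar\sigma$ is the Swan
conductor of the regular character divided by its degree.

\begin{lemma}\label{slopeone}
A non-trivial $G$-cover of $\Aff_\kappa$ has slope at least $1$. If the
slope is $1$, then the monodromy group equals the top group.
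\end{lemma}
\begin{proof}
Suppose that $\sigma\le1$ and take a component, of genus $g$ and with group
$M$. As $\bar\sigma\le\sigma(1-1/|P|)$, the Riemann--Hurwitz formula gives
\[-1\le 2g-2+|M:D|=|M|(\bar\sigma-1)\le-|M:P|.\]
So equality holds throughout. Hence $M=P$ and $1$ is the only break.
\end{proof}

Let $k=\overline{\FF}_p$ and let $K$ be the field of Hahn series over $k$
with real exponents. It is algebraically closed and spherically complete,
and has residue field $k$. Apart from the elements of $K$, the points of
the Berkovich line over $K$ correspond to closed discs of positive radius.
We reserve the word \emph{point} for these, order them by inclusion, and
write $\rho$ for the logarithm of the radius. A \emph{branch} is a germ of
an interval leaving a point, or the germ of the ray to infinity. One
branch at each point leads upwards and the others lead downwards. The
slope of a function on a branch always means its derivative with respect
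to $\rho$.

Let $Y$ be a $G$-cover of $\Aff_K$ or of $\Aff_K\setminus\{0\}$. Let
$\eta\in Y$ lie over a point $\xi$ and have stabilizer $D_\eta$. For
$g\in D_\eta$ put $i(g)=-\log\sup|gc-c|$, where $c$ runs over the integers
of the completed residue field at $\eta$. The elements with $i(g)>0$ form
a normal $p$-subgroup $I_\eta$ of $D_\eta$, filtered by the groups
$D_{\eta,s}=\{g\mid i(g)\ge s\}$ with $s>0$. A jump at $s$ gives the
\emph{break} $\int_0^s|D_{\eta,t}|\,dt$.

We call $\xi$ \emph{wild} if $I_\eta\ne1$. Then the last non-trivial group
of the filtration is the \emph{top group} $V_\eta$, and
$V_\eta\le Z(I_\eta)$ because $i([g,h])\ge i(g)+i(h)$. Let $b(\xi)$ be the
largest break, with $b(\xi)=0$ if $\xi$ is not wild. The \emph{conductor}
of a character $\chi$ is $\sum_{g\ne1}i(g)(\chi(1)-\chi(g))$, the sum of
its breaks with multiplicities. We write $\sw_e(\chi)$ for the slope of the
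conductor on a branch $e$.

We use the following standard facts. For skeletons and the different see
\cite{CTT}, and for the filtration and Herbrand's theorem see
\cite[Sections 3 and 4]{Temkin}.

\begin{enumerate}[(F1)]
\item The functions $i(g)$ are continuous and piecewise linear on
intervals, and $b$ vanishes near each element of $K$ in the base. A branch
of $Y$ at $\eta$ over $e$ is represented by a thin annulus with stabilizer
$D_e$, where $I_\eta\le D_e\le D_\eta$. This annulus has a coordinate $w$
with $|D_e|\log|w|=\rho$, and $i(g)=-\log|gw/w-1|$ on it. If $\xi$ is
wild, the top group $V_e$ on the annulus lies in $V_\eta$.

\item Conductors are compatible with passage to quotient covers, and
$\sw_e(\pi)\in\ZZ$ for every permutation character $\pi$.

\item Tame covers of an annulus are Kummer covers. On a closed annulus with
centre $c$, an $\AGL_1(p)$-cover is given by an equation
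$y^p-y=\sum c_s(x-c)^s$. The sum is finite, $p\nmid(p-1)s$, and the
exponents lie in one class of $\frac1{p-1}\ZZ/\ZZ$, determined by the tame
quotient. The break is $\max\{0,\max_s(\log|c_s|+s\rho)\}$.

\item Let $\Omega$ be the line or an open disc, with $r\ge0$ disjoint
closed discs removed. Let $e_0$ be its outer end and $e_1,\dots,e_r$ its
inner ends. Let $W$ be a connected intermediate cover of $Y$ over $\Omega$,
with degree $d$ and permutation character $\pi$. Then
\cite[Theorem 6.2.7]{CTT}
\[2g(W)-2+\#\{\text{ends of }W\}
=(\sw_{e_0}(\pi)-d)-\sum_{j=1}^r(\sw_{e_j}(\pi)-d).\]

\item There is a finite tree $\Sigma$, including the ray to infinity, whose
preimage is a skeleton of $Y$. It may be enlarged at will. Over its open
edges $Y$ is a union of annuli, and off $\Sigma$ it is a union of discs.
\end{enumerate}

The slope $\sigma_e$ of a branch is the slope of $b$. Its weight $n_e$ and
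mean slope $\bar\sigma_e$ are defined as for data. On the branch at infinity
these invariants, and the groups $D_e$ and $V_e$, are those of the datum of
$Y$. If $b(\xi)=0$, then $Y$ has a generically \'etale reduction at $\xi$, and
the invariants of the upward branch are those of the datum of the reduction.

In the next two lemmas $Y$ covers the whole line. If $b(\xi)=0$, then each
downward branch at $\xi$ has $\bar\sigma_e\le0$, and (F4) shows that $Y$
splits over the corresponding open disc. So the reduction at $\xi$ is a
$G$-cover of $\Aff_k$. If this cover is non-trivial we call it, and also
$\xi$, a \emph{tail}. The wild points are precisely the points lying strictly
above a tail.

Suppose that $\xi$ is wild. Let $\chi$ be the regular character of $D_\eta$
minus that of $D_\eta/V_\eta$. For a branch $e$ at $\xi$ put
$\bar n_e=(p-1)(\sw_e(\chi)/\chi(1)-1)$. Balancing formulas like the following
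one also appear in \cite{Bojkovic}.

\begin{lemma}\label{weights}
Wild branches have non-negative weight. If $\xi$ is wild with upward branch
$e_0$, and $e$ runs over the downward branches, then
\[\sum_e n_e\le\sum_e\bar n_e=\bar n_{e_0}\le n_{e_0}.\]
Moreover $n_e\le\bar n_e$ for each $e$. For any branch at $\xi$, we have
$n_e=\bar n_e$ if and only if $V_e=V_\eta$.
\end{lemma}
\begin{proof}
Let $W$ be the component containing $\eta$ over a small neighbourhood of
$\xi$. Since $V_\eta$ acts trivially on the residue curve, $W$ and $W/V_\eta$
have the same genus and the same number of ends. Subtracting the two instances
of (F4) gives the middle equality. At $\xi$ all breaks of $\chi$ equal $b$. On a
branch $e$ their average is at most $b$, with equality exactly when
$V_e=V_\eta$. This gives the comparisons between $n_e$ and $\bar n_e$.

It follows that a descending path of negative weight can be continued past any
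wild point. A maximal such path therefore ends at a tail of slope less than $1$,
against Lemma~\ref{slopeone}.
\end{proof}

If $|V_\eta|=p^2$, $|V_{e_0}|=p$ and the second largest break on $e_0$ has
slope $s$, then counting the characters of $V_\eta$ gives
\begin{equation}\label{meanweight}
\bar n_{e_0}=\frac{pn_{e_0}+(p-1)(s-1)}{p+1}.
\end{equation}

Weights cannot increase as we descend. Let $e$ have weight $n>0$. By
Lemma~\ref{weights}, the branches of weight $n$ below $e$ form a single path. We
call it the \emph{stem} of $e$, and call its lower end point the \emph{foot}.
Every tail of positive weight below $e$ is at or below the foot. The stem of $Y$
is the stem of the branch at infinity.

\begin{lemma}\label{stem}
The top group is constant along a stem, excluding its foot. Let $\Omega$ be an
open disc whose end has weight $0$, or the complement of the closed disc at the
foot of the stem of $Y$. Then the monodromy group of $Y$ over $\Omega$
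normalizes the top group at the outer end of $\Omega$.
\end{lemma}
\begin{proof}
At interior points of a stem, and at all wild points of $\Omega$, equality holds
throughout Lemma~\ref{weights}. So there $V_e=V_\eta$ for all branches $e$. A tail
in $\Omega$ has slope $1$. By Lemma~\ref{slopeone}, a point $\eta$ over it has only
one upward branch. Assign the top group of this branch to $\eta$ and to the discs
below $\eta$. We obtain a $G$-equivariant function from $Y|_\Omega$ to the set of
subgroups of $G$. It is constant along paths, and hence on components.
\end{proof}

\begin{lemma}\label{patch}
Let $Y$ be a $G$-cover of $\Aff_K\setminus\{0\}$, and let $\xi$ be a disc containing
$0$ with $b(\xi)=0$. Let $Y_0$ be a $G$-cover of $\Aff_k$ with the same datum as the
reduction of $Y$ at $\xi$. Then some $G$-cover of $\Aff_K$ agrees with $Y$ outside
this disc and has reduction $Y_0$ at $\xi$.
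\end{lemma}
\begin{proof}
Rescale so that $\xi$ is the unit disc. The scheme of $G$-isomorphisms from $Y$ to
$Y_0\times_kK$ is finite \'etale over $\Aff_K\setminus\{0\}$. Its reduction at $\xi$ is
generically \'etale and has an unramified point over infinity. So it has a section
over a thin annulus $1<|x|<1+\varepsilon$. Glue the two covers along this annulus.
The result extends to a finite cover of the projective line, and is algebraic by
GAGA.
\end{proof}

Any two elements of $K\setminus k$ are conjugate under the group of abstract
$k$-automorphisms of $K$. These automorphisms transport algebraic covers, preserve
monodromy groups and slopes, and act on the coefficients of data. So, once a cover
has been constructed using a parameter $t\in K\setminus k$, we may change $|t|$ as
we please.

\section{The Amalgam}

From now until the end of Section~\ref{proofA} we assume the hypothesis of
Theorem~A. Put $C=A\cap B$, $Z=Z(S)$, $E_1=O_p(A)$ and $E_2=O_p(B)$.

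\begin{lemma}\label{amalgam}
We have $S\in\syl_p(G)$ and $C=N_G(S)=N_G(Z)$. For $L$ equal to one of $\PSL_3(p)$ and
$\PGL_3(p)$, the amalgam $(A,B,C)$ is isomorphic to the amalgam of the stabilizers in
$L$ of an incident point and line.
\end{lemma}
\begin{proof}
The first step is as in \cite{AP}. Since $N_B(S)\le C$, we have $S\in\syl_p(B)$, and so
$S\in\syl_p(A)$. Therefore $N_G(S)\le N_G(Z)=N_A(Z)=N_A(S)$ and $S\in\syl_p(G)$.
Comparing orders gives $N_B(S)=N_A(S)$. This group is maximal in $A$, so it equals $C$.

Write $C=S\rtimes T$. The group $T$ is faithful on $S/Z$, and acts on $S/E_1$, $E_1/Z$
and $Z$ by three distinct characters. As $C_G(E_1)=C_C(E_1)=E_1$, the Frattini argument
gives $N_G(E_1)=O^{p'}(A)N_G(S)=A$. Hence $E_2\ne E_1$, and $E_i=Z\times X_i$ for a unique
$T$-invariant subgroup $X_i$. Sending $X_1$ and $X_2$ to the simple root groups embeds $C$
in a Borel subgroup of $\PGL_3(p)$. The image of $T$ contains the tori of $O^{p'}(A)$ and
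$O^{p'}(B)$, and these generate the diagonal subgroup of $\PSL_3(p)$. So $C$ becomes a
Borel subgroup of one of the two groups $L$.

The maximal parabolic subgroups of $L$ have order $|H|$ and so are isomorphic to $H$.
Modulo an inner automorphism, an automorphism of $C$ preserving $E_i$ normalizes $T$,
$X_1$ and $X_2$. It is then induced by a diagonal element of $\AGL_2(p)$, and so extends
to $H$. Thus our embedding of $C$ extends to both $A$ and $B$.
\end{proof}

The hypothesis is now symmetric in $A$ and $B$. We identify $C$ with the upper triangular
subgroup of $L$, acting on row vectors $(x_1,x_2,x_3)$. Let $\psi_1,\psi_2:S\to\FF_p$ be
the $(1,2)$ and $(2,3)$ entries, arranged so that $E_i=\ker\psi_i$. Then $A$ fixes the point
$\langle(0,0,1)\rangle$, $B$ fixes the line $x_1=0$, and $E_2$ consists of the elations with
this line as axis. The conjugates of elements of $S\setminus(E_1\cup E_2)$ are called
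\emph{regular}.

\begin{lemma}\label{regular}
Let $u\in S\setminus(E_1\cup E_2)$ and $U=\langle u\rangle Z$. Then $N_G(U)\le C$, the
element $u$ is not conjugate into $Z$, and $C_G(u)=O_{p'}(C_G(u))U$. Moreover $U$ is
self-normalizing in $C_G(u)$.
\end{lemma}
\begin{proof}
An element of $N_C(U)$ acts as a scalar $\zeta$ on $S/Z$ and as $\zeta^2$ on $Z$. Hence
$C_G(U)=C_C(u)=U$. If $N_G(U)$ did not normalize $S$, it would induce at least $\SL_2(p)$
on $U$. Then $\zeta^3=1$ for all $\zeta\in\FF_p^\times$, which is false. So $N_G(U)\le C$.
By Alperin's fusion theorem $u$ is not conjugate into $Z$. Therefore $U\in\syl_p(C_G(u))$,
and Burnside's normal complement theorem applies.
\end{proof}

Let $F=A*_CB$, a group which maps onto both $G$ and $L$. Let $\Gamma$, $\Gamma_L$ and
$\Gamma_F$ be the coset graphs of $A$ and $B$ in these three groups. The tree $\Gamma_F$ is
the universal cover of the other two graphs. Call $D\le G$ \emph{anchored} if it normalizes
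a $p$-subgroup containing a conjugate of $Z$. The next lemma applies to $L$ as well as to $G$.

\begin{lemma}\label{trees}
The following hold.
\begin{enumerate}[$(i)$]
\item The fixed subgraph $\Gamma^Z$ is the tree formed by the edges at $A$ and at $B$.
\item If a finite subgroup $\widetilde D$ of $F$ has anchored image $D$, then
$\Gamma_F^{\widetilde D}\to\Gamma^D$ is an isomorphism.
\item If $D\le D'$ are anchored, then every lift $D\to F$ extends to a lift $D'\to F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Edges correspond bijectively to conjugates of $Z$. If $Z$ fixes an edge, then by
Lemma~\ref{regular} it lies in $O_p(G_v)$ for an end $v$ of that edge. So $Z$ is the centre of
a Sylow subgroup of $G_v$, and $v$ is $A$ or $B$. As the valency is $p+1$, there are no
isolated fixed vertices. This proves (i).

A $p$-subgroup containing a conjugate of $Z$ has such a conjugate as a normal subgroup. A
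finite group acting on a tree without inversions fixes a non-empty subtree. Hence $\Gamma^D$ is
a non-empty tree whenever $D$ is anchored. The map in (ii) is then a covering of a tree by a
non-empty tree, and so is an isomorphism. For (iii), take a vertex fixed by $D'$ and its
preimage fixed by the lift of $D$. The stabilizer of the latter maps isomorphically onto the
stabilizer of the former.
\end{proof}

We can now pass from $G$-covers to $L$-covers. The \emph{point cover} of an $L$-cover is the
associated cover of degree $p^2+p+1$, whose fibre is the point set of the plane.

\begin{lemma}\label{transfer}
Let $Y$ be a $G$-cover of $\Aff_K$ whose datum $\lambda$ has values in $C$, top group $Z$ and
slope at most $\sigma_0$. Assume that the inertia group of every tail is a $p$-group. Then there
is an $L$-cover $Y'$ of $\Aff_K$ with datum $\lambda$ and the following property. If all
components of its point cover have genus $0$ and its monodromy group fixes a vertex of
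$\Gamma_L$, then the monodromy group of $Y$ fixes a vertex of $\Gamma$ of the same type.
\end{lemma}
\begin{proof}
Only finitely many tails have positive weight. Their slopes lie strictly between $1$ and $2$, so
by the Hasse--Arf theorem their inertia groups are conjugate to $S$. Every datum with values in a
$p$-group extends to a cover of $\Aff_k$ with that group \cite{Katz}. Using Lemma~\ref{patch}, we
replace each of these tails by one whose monodromy group is conjugate to $S$.

Consider a branch whose top group is $\langle u\rangle$ with $u$ regular. Its wild inertia group is
abelian, and $\langle u\rangle$ is a direct summand for the tame action. By (F3) its weight is an
integer other than $1$. Weight $2$ would put it on the stem of $Y$, against Lemma~\ref{stem}. So the
weight is $0$. Ascend to the first point where the top group changes. There the top group properly
contains $\langle u\rangle$, and we may take it to be $U$. Call the open disc through which we arrived
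\emph{regular}. Its monodromy group $M$ normalizes $\langle u\rangle$ by Lemma~\ref{stem}. It is
generated by $p$-elements, because tame covers of a disc are trivial by (F4). So $M\le C_G(u)$. By
Lemma~\ref{regular}, $M=O_{p'}(M)U$ and the end of the disc has stabilizer $U$.

Take a tree $\Sigma$ as in (F5), subdivided so that the groups are constant along edges. Cut it off at
each tail, and just inside each regular disc that it enters. For a vertex $v$, let $\Omega_v$ be the
component containing $v$ of the complement of the other vertices. These open sets cover the line, and
neighbouring ones meet in an annulus. Lift the tree connectedly to $Y$, starting from an end whose datum
is $\lambda$. We obtain monodromy groups $G_v$ over the sets $\Omega_v$ and $G_e$ over the annuli, with
$G_e\le G_v$ for incident $e$ and $v$. The groups $G_v$ generate the monodromy group of $Y$. All these
groups are anchored, except possibly the groups $M$ of the regular discs.

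Begin with the inclusion of the image of $\lambda$ in $C\le F$ and descend the tree. At a regular disc use
the retraction $M\to U$, and elsewhere use Lemma~\ref{trees}(iii). This gives homomorphisms
$\Phi_v:G_v\to F$ which agree on the edge groups. Compose them with $F\to L$, form the induced $L$-covers of
the sets $\Omega_v$, and glue. By GAGA we obtain an $L$-cover $Y'$ with datum $\lambda$.

Suppose that all components of its point cover have genus $0$. Both $S$ and $U$ are transitive on the $p^2$
points off the line $x_1=0$. At a replaced tail, all non-trivial constituents of this permutation character
have slope at least $1$ by Lemma~\ref{slopeone}, and some have larger slope. Then (F4) gives $2g-1>-1$. So no
tail was replaced. Over a regular disc the $U$-cover is a component of the point cover and has one end, so
$|U|(\bar\sigma_e-1)=-1$. Applying (F4) to the $M$-cover gives $-1\le-|M:U|$, whence $M=U$. Thus each $\Phi_v$ is
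a lift of an anchored group.

Suppose also that the monodromy group of $Y'$ fixes the vertex $\gamma$ of $\Gamma_L$. The images in $L$ of the
vertex and edge groups are anchored. By Lemma~\ref{trees}(ii) for $L$, each of $\Phi_v(G_v)$ and $\Phi_v(G_e)$
fixes exactly one vertex of $\Gamma_F$ over $\gamma$. This vertex is therefore the same for all $v$. Its image in
$\Gamma$ is fixed by every $G_v$.
\end{proof}

\section{Covers of Small Slope}

We write $\deg$ for the degree in $x$, extended to the algebraic closure of $\kappa((1/x))$. Let $\lambda$ be a datum
with values in $C$, and let $\bar\lambda$ be its projection to $T$. By Hilbert's Theorem~90 there is a unitriangular
matrix $\mathbf y$ with $g(\mathbf y)=\lambda(g)\mathbf y\bar\lambda(g)^{-1}$ for all $g$ in the Galois group. Put
$\mathbf f=\mathbf y^{-1}\mathbf y^{(p)}$, where $(p)$ raises entries to the $p$th power. In the positions $(1,2)$,
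$(2,3)$ and $(1,3)$ this reads
\begin{equation}\label{triple}
y_1^p-y_1=f_1,\qquad y_2^p-y_2=f_2,\qquad y_3^p-y_3=f_2y_1+f_3.
\end{equation}
The exponents of $x$ in $f_1$, $f_2$ and $f_3$ lie in classes $a$, $a'$ and $a+a'$ of $\frac1{p-1}\ZZ/\ZZ$, which
describe $\bar\lambda$. By changing $\mathbf y$ we can make each $f_i$ \emph{reduced}, that is, a finite sum of terms
$cx^s$ with $s>0$ and $p\nmid(p-1)s$. Then \eqref{triple} defines a $C$-cover of $\Aff_\kappa\setminus\{0\}$.

The following calculation is related to the general formulas of Abrashkin \cite{Abrashkin}.

\begin{lemma}\label{conductor}
Let $y_1^p-y_1=f_1$ with $\deg f_1=a\in(0,1]$, and let $h\in\kappa((x^{-1/(p-1)}))(y_1)$. Put
\[s=\deg(x\,dh/dx),\qquad s'=\max\{a,(\deg h+(p-1)a)/p\}.\]
The extension obtained by adjoining $y_1$ and a root of $y^p-y=h$ has slope at most $\max\{s,s'\}$. If $s>s'$, its slope
is $s$.
\end{lemma}
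\begin{proof}
Expand $h$ in a uniformizer and write $h=h_0+h_1^p$, where $h_0$ has only exponents prime to $p$. We may replace $h$ by
$h_0+h_1$. Since $dy_1=-df_1$ and $\deg y_1=a/p$, we have $\deg h_0=s-(1-1/p)a$. Also $\deg h_1\le(\deg h)/p$. By
Herbrand's theorem, a right hand side of degree $d\ge a/p$ with pole order prime to $p$ gives slope $d+(1-1/p)a$. Both
claims follow.
\end{proof}

Suppose that $f_1=\alpha x^a$ and $f_2=\beta x^{a'}$, where $\alpha\beta\ne0$ and $0<a\le a'\le1$, and that $f_3$ is
reduced. For $h=f_2y_1+f_3$ we find
\begin{equation}\label{heis}
s=\max\{a'+a/p,\ \deg(x\,df_3/dx-af_1f_2)\}
\end{equation}
and $\deg f_3,\deg h\le\max\{s,a+a'\}$. So the datum has slope at most $s$. Equality holds if $a<a'$, or if the second term
in \eqref{heis} is the larger. We call the datum \emph{Heisenberg} if $a<a'$ and $1<s\le p/(p-1)$. Its wild inertia group is
then $S$, its top group is $Z$, and $\deg f_3\le2$. By \eqref{heis}, its slope is not $1+1/p$.

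A datum is \emph{Singer of type $j$} if its wild inertia group is $E_1$, its inertia group is irreducible on $E_1$, and its
slope is $1+j/(q-1)$. Its weight is then $j/(p+1)$.

\begin{lemma}\label{list}
Let a datum have slope $\sigma\in(1,\sigma_0)$ and an inertia group which is not a $p$-group. Up to interchanging $A$ and $B$,
it is Heisenberg, or Singer of integral type $j\ge2$ with $j\ne p+1$. If $j\le p$, then an affine change of $x$ turns it into
the datum of $y^q-y=x^\sigma$.
\end{lemma}
\begin{proof}
A reduced series cannot have degree in $(1,\sigma_0)$. Suppose first that $P=S$, so that $D\le C$. Then $f_1$ and $f_2$ are
non-zero monomials of degree at most $1$, and by symmetry $a\le a'$. If $a<a'$, then \eqref{heis} shows that the datum is
Heisenberg. If $a=a'$, then $a<1$ because $D\ne P$, and so $a+a/p<1$. Now \eqref{heis} gives $\sigma\in2a+\ZZ$. Thus
$(p-1)\sigma$ is an even integer strictly between $p-1$ and $p+1$, which is absurd.

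Now let $P$ be abelian. By the opening remark it is not a sum of one-dimensional $\FF_pD$-modules. By Lemma~\ref{regular} we may
take $P=E_1$, and identify $D$ with a subgroup of $\AGL_1(q)$. The datum is given by $y^q-y=f$, where $f$ is a finite sum of terms
$cx^s$ with $s>0$ and $q\nmid(q-1)s$. The exponents lie in one class of $\frac1{q-1}\ZZ/\ZZ$. Such a term has slope $s/p$ if
$p\mid(q-1)s$, and slope $s$ otherwise. By irreducibility, distinct terms have distinct slopes. Replacing $f$ by $f^p$ and
reducing if necessary, we may assume that the term of slope $\sigma$ is $cx^\sigma$. Then $(q-1)\sigma=q-1+j$ is prime to $p$, so
$j\ne1,p+1$.

Let $j\le p$ and suppose that an exponent $s=r+j/(q-1)$ with $r\ge2$ occurs. Then $p\mid(q-1)s$, so $r\equiv j\pmod p$. If $r=j$,
then $q\mid(q-1)s$, and if $r\ge j+p$, then $s/p>\sigma$. Both are impossible. So $f=cx^\sigma+c'x^{\sigma-1}$. As $\sigma\ne0$ in
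$\kappa$, an affine substitution makes $f=x^\sigma$ modulo terms of negative degree.
\end{proof}

The next proof uses Frobenius stable lattices, in the spirit of \cite{Pink}.

\begin{lemma}\label{noL}
No $L$-cover of $\Aff_\kappa$ has a Heisenberg datum.
\end{lemma}
\begin{proof}
The monodromy group of such a cover is generated by $p$-elements, and so lies in $\PSL_3(p)$. As
$H^2(\pi_1(\Aff_\kappa),\ZZ/3)=0$, the cover lifts to a representation $\varrho$ in $\SL_3(p)$. The columns $m$ of functions on the
lifted cover satisfying $g(m)=\varrho(g)m$ form a vector bundle of rank $3$ on $\Aff_\kappa$. At infinity it has a basis
$m_i=x^{d_i}\mathbf y_i$, where $\mathbf y_i$ is the $i$th column of $\mathbf y$. The numbers $d_i\in\varepsilon\ZZ$, with
$\varepsilon=1/(p-1)$, are determined modulo $\ZZ$ by the diagonal of $\varrho$. They satisfy
\[d_1-d_2\equiv a,\qquad d_2-d_3\equiv a',\qquad d_1+d_2+d_3\equiv0\pmod\ZZ.\]
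Choose them with
\[-1+\varepsilon\le d_1\le0,\qquad -1\le d_2\le-\varepsilon,\qquad -1-\varepsilon\le d_3\le-2\varepsilon.\]
They cannot all take their least values, because $a\not\equiv a'$. So the lattice spanned by the $m_i$ extends our bundle to a bundle
on $\mathbb P^1$ of degree $d_1+d_2+d_3\ge-2$. By Riemann--Roch it has a non-zero section.

The numbers $pd_2+a-d_1$, $pd_3+a'-d_2$ and, if $f_3\ne0$, $pd_3+\deg f_3-d_1$ are integers less than $1$. Since
$\mathbf y^{(p)}=\mathbf y\mathbf f$, the lattice is stable under $m\mapsto m^{(p)}$. This injective $p$-linear map therefore has a
non-zero fixed vector in the space of sections. That vector lies in $\FF_p^3$ and is fixed by $\varrho$.

Hence the monodromy group lies in a maximal parabolic subgroup, whose unipotent radical contains $Z$. Modulo this radical the cover has
slope at most $1$. By Lemma~\ref{slopeone} the monodromy group is a $p$-group. This contradicts $a\not\equiv a'$.
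\end{proof}

Call a $G$-cover of $\Aff_k$ \emph{exceptional} if its slope is at most $p/(p-1)$ and its inertia group is not a $p$-group. By
Lemmas~\ref{slopeone} and~\ref{list}, we may take its datum to be Heisenberg, or Singer of type $j$ with $2\le j\le p$.

\begin{lemma}\label{deform}
Let $Y_0$ be exceptional. Then some $G$-cover of $\Aff_K$ has a Heisenberg datum with $|\alpha|=1>|\beta|$. If $Y_0$ is Heisenberg, the
weight $n$ of this datum equals that of $Y_0$. If $Y_0$ is Singer of type $j$, then its invariants are as follows:
\[\begin{array}{c|ccc}
 &(p-1)a&(p-1)a'&n\\ \hline
j\le p-2&j&p-1&j/p\\
j\ge p-1&p+1-j&j-1&1
\end{array}\]
\end{lemma}
\begin{proof}
By the remark after Lemma~\ref{patch}, it suffices to obtain $\alpha\in k^\times$ and $\beta\in K\setminus k$. Suppose that $Y_0$ has the
Heisenberg triple $(f_1,f_2,f_3)$. Take $t\in K$ with $0<|t-1|<1$. The cover of $\Aff_K\setminus\{0\}$ defined by $(f_1,tf_2,tf_3)$ has the
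same slope by \eqref{heis}. Its reduction at the unit disc has the datum of $Y_0$, and Lemma~\ref{patch} applies.

Suppose that $Y_0$ is Singer, of slope $\sigma$. Take $a$ and $a'$ from the table and put $i=(p-1)a$. Let $R$ be the two-dimensional
$\FF_p$-space of roots of
\[r^q=x^i(r^p-r).\]
Differentiation gives $x\,dr/dx=i(r^p-r)$. For $r\in R$ define
\[h(r)=x(r-ir^p)\ \text{ if }j\le p-2,\qquad h(r)=x^{a'}r^p\ \text{ if }j\ge p-1.\]
Then $x\,dh(r)/dx$ equals $(1-i)xr$ and $a'h(r)$ respectively. The space $h(R)$ is Galois stable. For $|t|>1$, the equations
$y_r^p-y_r=th(r)$, with $y_r$ additive in $r$, therefore define an $\AGL_2(p)$-cover $W$ of $\Aff_K\setminus\{0\}$.

By Hensel's lemma, the non-zero roots have expansions at $0$ in $k[[x^{1/(q-1)}]]$ with leading terms $\gamma x^{i/(q-1)}$, where
$\gamma^{q-1}=-1$. So the leading terms of the $h(r)$ are the $\FF_q^\times$-multiples of a single term $cx^\sigma$. Consider the disc about $0$
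on whose boundary $|tx^\sigma|=1$. After rescaling $x$, the reduction of $W$ there is $y^q-y=x^\sigma$. By Lemma~\ref{list} and conjugation in
$\AGL_2(p)$, we may identify its datum with that of $Y_0$. The quotient of $W$ with group $\AGL_2(p)/A$ is a Kummer cover which is trivial on the
upward branch at this disc, and so is trivial. Thus $W$ comes from an $A$-cover. We induce this to $G$ and insert $Y_0$ by Lemma~\ref{patch}.

It remains to find the datum of $W$ at infinity. There is a root $r_0=1+O(x^{-i})$ in $k[[1/x]]$, and any root $r\notin\FF_pr_0$ has degree
$a/p$. The Moore determinant $r_0r^p-r_0^pr$ equals $\alpha x^a$ with $\alpha\in k^\times$. So $y_1=r/r_0$ satisfies
$y_1^p-y_1=\alpha x^a/r_0^{p+1}$. With $y_2=y_{r_0}$ and $y_3=y_r$ we obtain equations \eqref{triple}. Modulo terms of negative degree,
$f_1=\alpha x^a$ and $f_2=\beta x^{a'}$ with $\beta\in tk^\times$. Finally $\deg h(r)=a+a'$, and Lemma~\ref{conductor} gives the slope $1+a/p$ in
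the first case and $p/(p-1)$ in the second.
\end{proof}

Let $Y$ be a cover of $\Aff_K$ of positive weight whose datum has values in $C$ and top group $Z$. By Lemma~\ref{stem}, its monodromy group outside
the disc at the foot of its stem lies in $C$. The maps $C\to\AGL_1(p)$ extending $\psi_1$ and $\psi_2$ thus define breaks $b_1$ and $b_2$ along the
stem. By (F3) these are convex functions of $\rho$. Where they are positive, their slopes lie in $a+\ZZ$ and $a'+\ZZ$ respectively.

We also note that a branch with top group $Z$ has weight in $\frac1p\ZZ$. Indeed, consider the permutation characters of $C$ on the $p^2$ points off
$x_1=0$ and on the $Z$-orbits of these points. Their difference has conductor $(p^2-p)b$, and (F2) applies.

\begin{thm}\label{gap}
If a $G$-cover of $\Aff_k$ has slope at most $p/(p-1)$, then its inertia group is a $p$-group.
\end{thm}
\begin{proof}
Otherwise choose an exceptional cover $Y_0$ of least weight $n_0$. This is possible because weights have bounded denominators. Let $Y$, of weight $n\le1$,
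be given by Lemma~\ref{deform}. By Lemmas~\ref{transfer} and~\ref{noL}, $Y$ has an exceptional tail $\xi_1$. Its weight is at least $n_0$, and it lies at or
below the foot $\xi$ of the stem of $Y$. For large $\rho$ we have
\begin{equation}\label{lines}
b_1=a\rho,\qquad b_2=a'\rho+\log|\beta|.
\end{equation}
By convexity, the right hand sides are lower bounds along the whole stem.

Suppose that $\xi$ is a tail. It has top group $Z$ and slope in $(1,\sigma_0)$, so its wild inertia group is $S$ by (F3). Hence $b_1$ and $b_2$ vanish at $\xi$
and are positive just above it. Their slopes there are positive, are congruent to $a$ and $a'$, and are at most $a$ and $a'$. So \eqref{lines} holds down to $\xi$,
which gives $|\beta|=1$, a contradiction. Thus $\xi$ is wild and $\xi_1$ has weight less than $n$. In particular $n_0<n$. Hence $Y_0$ is Singer, say of type $j$,
and $n_0=j/(p+1)$.

Suppose that the top group $V$ at $\xi$ has order $p^2$. Then $V=I_\eta$. By (F3), the stabilizer of the upward branch has the same image in $T$ as the datum of $Y$.
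This image is not scalar on $S/Z$, so $V$ is $E_1$ or $E_2$. Let $s$ be the slope of the second largest break on that branch. If $V=E_2$, this break is $b_1$ and
$s\le a$. If $V=E_1$, this break is $b_2$ and $b_1(\xi)=0<b_2(\xi)$. Then $\rho(\xi)\le0$, so $b_2(\xi)$ exceeds its bound in \eqref{lines}, and $s\le a'-1<a$. In
either case \eqref{meanweight} and Lemma~\ref{weights} give
\[j\le pn+(p-1)(a-1).\]
The right hand side is $2j-p+1$ if $j\le p-2$, and is $p+2-j$ if $j\ge p-1$. As $p\ge5$, it is less than $j$. We conclude that $V=Z$.

The branch at $\xi$ leading to $\xi_1$ now has its weight in $\frac1p\ZZ\cap[j/(p+1),n)$. This set is empty unless $j=p-1$, when its only member is $(p-1)/p$. Let
$\xi'$ be the foot of the stem of this branch, and let $e$ be the upward branch at $\xi'$. No exceptional cover has slope $1+1/p$, so $\xi_1$ is strictly below $\xi'$.
No multiple of $1/p$ lies in $[n_0,(p-1)/p)$, so the top group $V'$ at $\xi'$ has order $p^2$.

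Since $n_e$ is not an integer, (F3) shows that the wild inertia group on $e$ is non-abelian. So we may write $D_e=S\langle\tau\rangle$, where $\tau$ has order $m$ dividing
$p-1$. The filtration on $e$ is $S>V'>Z>1$. Let $s_1,s_2,s_3$ be the slopes of the three breaks, from smallest break to largest. We have $s_3=1+1/p$. Also $s_1>0$, since
the first break vanishes at $\xi'$, and $s_2<s_3$, since the other two meet there. From \eqref{meanweight} and $\bar n_e\ge n_0$ we get $s_2\ge1$. By (F3),
$(p-1)s_2\in\ZZ$. Hence $s_2=1$.

Choose the coordinate $w$ in (F1) with $\tau w=\zeta w$. For $g$ representing a non-trivial element of the $i$th factor of the filtration, let $c_gw^{-\ell_i}$ be the leading
term of $gw/w-1$. Then
\[s_1=\frac{\ell_1}m,\qquad s_2=s_1+\frac{\ell_2-\ell_1}{pm},\qquad s_3=s_2+\frac{\ell_3-\ell_2}{p^2m}.\]
So $\ell_2=pm-(p-1)\ell_1$ and $\ell_3=\ell_2+pm$ are divisible by $m$. The leading term determines $g$ in its factor, and conjugation by $\tau$ multiplies it by
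$\zeta^{\pm\ell_i}$. Therefore $\tau$ centralizes $V'$, and so $\tau=1$. Thus $s_1=\ell_1\ge1$ and
\[p^3\bar\sigma_e=(p-1)(p^2s_3+ps_2+s_1)\ge p^3+p^2-p-1.\]
At infinity the three breaks are $2/(p-1)$, $(p-2)/(p-1)$ and $p/(p-1)$. Hence
\[p^3\bar\sigma_\infty=p^3+p^2-2p+2.\]
But (F4), applied to the complement of the disc $\xi'$, gives $\bar\sigma_e\le\bar\sigma_\infty$. This forces $p\le3$, our final contradiction.
\end{proof}

\section{Proof of Theorem A}\label{proofA}

Let $v$ be the neighbour of $A$ in $\Gamma$, other than $B$, which is fixed by $T$. Through $F$ we may identify $G_v$ with the stabilizer in $L$ of the line $x_2=0$, by an
isomorphism which is the identity on $ZT$. Let $J\le G_v$ correspond to the group $\SL_2(p)$ acting on the first and third coordinates. It has the Borel subgroup $ZT_0$, where
$T_0=\{\mathrm{diag}(\zeta,1,\zeta^{-1})\mid\zeta\in\FF_p^\times\}$.

\begin{lemma}\label{opposite}
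The group $J$ fixes a vertex of $\Gamma$ of the type opposite to $v$.
\end{lemma}
\begin{proof}
We start with Abhyankar's cover $r^q-xr^p+r=0$ of $\Aff_k$; see \cite{Abhyankar}. Its Moore determinant $\Delta$ is constant, so its monodromy group lies in $\SL_2(p)$. At infinity
there is a root $r_0\in x^{-1/(p-1)}k[[1/x]]^\times$. For an independent root $r$, the quotient $y=r/r_0$ satisfies $y^p-y=\Delta/r_0^{p+1}$, and the right hand side has degree
$\sigma_0$. So the inertia group is a Borel subgroup. The monodromy group is generated by $p$-elements and hence is $\SL_2(p)$.

Identify this group with $J$, and the inertia group with $ZT_0$. The group $T_0$ acts on both simple root groups as it does on the $Z$-invariant line of the natural $J$-module. So the
datum is given by a reduced triple $(0,0,f_3)$ over $k$, with $a\equiv a'\equiv1/(p-1)$ and $\deg f_3=\sigma_0$.

For $0<|t|<1$, apply Lemma~\ref{patch} at the unit disc to the triple $(tx^{1/(p-1)},0,f_3)$. Then use an automorphism of $K$ to make $|t|>1$. We obtain a $G$-cover $Y$ of $\Aff_K$
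whose monodromy group contains $J$. Its datum has inertia group $E_2T_0$, top group $Z$, and breaks $1/(p-1)$ and $\sigma_0$. Its mean slope is $1+(p+1)/p^2$.

We claim that the inertia group of every tail of $Y$ is a $p$-group. Along the stem, $b=\sigma_0\rho$ and $b\ge b_1\ge\log|t|+\rho/(p-1)$. So $b$ does not vanish at the foot, and every
tail has slope less than $\sigma_0$. By Lemma~\ref{list} and Theorem~\ref{gap}, it remains to exclude a Singer tail of type $j\ge p+2$. Such a tail has mean slope $1+(j-1)/p^2$. Let $D$
be its inertia group, and take a component of $Y$ over the complement of its disc, with group $M$. By (F4),
\[2g-2+\frac{|M|}{|E_2T_0|}+\frac{|M|}{|D|}=\frac{|M|(p+2-j)}{p^2}\le0.\]
Hence $D\cong M\cong E_2T_0$. This is impossible, since $D$ has no normal subgroup of order $p$. The claim follows.

Let $Y'$ be the $L$-cover given by Lemma~\ref{transfer}, and let $M'$ be its monodromy group. On the plane, $E_2T_0$ has four orbits, of lengths $p^2$, $p-1$, $1$ and $1$. The permutation
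character has Swan conductor $(p^2-p)\sigma_0+1=p^2+p+1$. So the components of the point cover satisfy
\[\sum(2g-2)=-4.\]
In particular $M'$ is intransitive. The complement of its orbit containing the $p^2$ affine points is a non-empty invariant subset of the line $x_1=0$. If it had two points, $M'$ would fix
this line. It would act on it as the monodromy group of a tame cover of $\Aff_K$, and so trivially, whereas $T_0$ acts non-trivially. Thus $M'$ fixes a point and has exactly two orbits.
Both components of the point cover therefore have genus $0$, and Lemma~\ref{transfer} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Let $v'$ be the vertex given by Lemma~\ref{opposite}. The group $J$ acts on the neighbours of $v$, and on those of $v'$, as on a projective line. So $v$ and $v'$ are leaves of $\Gamma^Z$ of
opposite types. By Lemma~\ref{trees}(i) they are joined by a path of length three, and are not adjacent. Applying $J$ to this path shows that each neighbour of either vertex is at distance
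two from the other.

The group $G$ is transitive on edges, and $S$ is transitive on the paths of length three with middle edge $\{A,B\}$. So the last two statements hold for the ends of every path of length
three. As $\Gamma$ is connected, it has girth six and diameter three. It is therefore the incidence graph of a projective plane of order $p$, and $|G|=(p^2+p+1)|A|=|L|$.

A non-trivial subgroup of $C$ normal in both $A$ and $B$ would contain $E_1E_2=S$, making $S$ normal in $A$. So $G$ acts faithfully on the plane. The $p$-group $E_2$ fixes every point of
the line $B$, and is thus a group of $p^2$ translations. The affine lines through an origin correspond to $p+1$ subgroups of order $p$ in $E_2$, that is, to all of them. Hence the plane is
Desarguesian. Therefore $G$ embeds in $\PGL_3(p)$, and $G\cong L$.
\end{proof}

\section{Proof of Theorem B}

The reduction to Theorem~A follows \cite[Section 4]{AP}.

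\begin{proof}[Proof of Theorem~B]
No element of $G$ inverts an edge. Choose $1\ne z\in O_p(G_\alpha)$, an edge $\{\alpha,\beta\}$ fixed by $z$, and $S\in\syl_p(G_\alpha\cap G_\beta)$ containing $z$. Then $Z(S)$ meets
$O_p(G_\alpha)$ non-trivially, so its fixed subgraph is a tree. Consequently $N=N_G(Z(S))$ fixes a vertex $\theta$ of this tree.

If $|Z(S)|=p$, then $Z(S)\le O_p(G_\alpha)$ and $N\cap G_\alpha$ is a Sylow normalizer in $G_\alpha$. It is then also a Sylow normalizer in $G_\theta$, and so is maximal there. As $G_\theta$
has no normal subgroup of order $p$, we get $N\le G_\alpha$. Otherwise $|S|=p^2$, and $N$ contains a Sylow $p$-subgroup of $G_\alpha$. This subgroup fixes the path from $\alpha$ to $\theta$
in the tree, but is too large to fix an edge. So $\theta=\alpha$, and again $N\le G_\alpha$.

Connectedness gives $G=\langle G_\alpha,G_\beta\rangle$, and faithfulness gives $G_\alpha\ne G_\beta$. Since $\Gamma$ is the coset graph of these two subgroups, Theorem~A applies and
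identifies both $G$ and $\Gamma$.
\end{proof}

\end{document}
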